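# A short proof of the Huang–Ye characterization of chordal signed bigraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Ye characterized chordal signed bigraphs by forbidden induced subgraphs, using a long case analysis. We give a short, self-contained proof of the full theorem. Its main step compares the neighbours of one end of a negative edge.

## 1. Introduction

A *signed bigraph* is a finite simple bipartite graph in which each edge is positive or negative. An edge $uv$ is *simplicial* ("signed simplicial" in [7]) if every vertex of $N(u)-v$ is joined to every vertex of $N(v)-u$ by a positive edge. A signed bigraph is *chordal* if all its edges can be deleted one at a time, keeping the vertices, so that each edge is simplicial when it is deleted.

Let $\mathcal F$ be the family defined in Section 2. A signed bigraph is *$\mathcal F$-free* if it has no induced subgraph in $\mathcal F$.

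**Theorem 1** (Huang and Ye [7, Theorem 5.1]). *A signed bigraph is chordal if and only if it is $\mathcal F$-free.*

**Previous work.** When all edges are positive, this is the classical characterization of chordal bipartite graphs. That result goes back to Golumbic and Goss [5] and is an analogue of Dirac's theorem [3]. The signed problem for vertex elimination was solved, in the language of digraphs, by Hell and Hernández-Cruz [6].

The only proof of Theorem 1 that I know is that of Huang and Ye [7]; see also Ye's dissertation [8] on this subject. They treat complete bigraphs, then bigraphs with no induced $2K_2$, and then the general case. The last stage needs a long case analysis producing six rooted configurations [7, Lemma 4.2], an induction through auxiliary graphs, and a further analysis of how two "tadpoles" can meet.

**What is new.** The contribution is a simpler proof of the same theorem, with the same family $\mathcal F$. It uses no result of [7] or of any other paper. There are three simplifications.

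1. One short lemma (Lemma 4) finds a tadpole. It replaces the six-configuration analysis.
2. The same lemma handles the bigraphs with no induced $2K_2$, so complete bigraphs need no separate treatment.
3. In the remaining case we choose two tadpoles that point at each other. The edges between them are then determined by one fact about paths.

We also prove that deleting a simplicial edge preserves $\mathcal F$-freeness, which is stated without proof in [7].

**Borrowed ideas.** Tadpoles and the division according to induced $2K_2$'s come from [7], and the Claim in Section 5 is a counterpart of [7, Lemma 4.6]. Enlarging a connected set, as in Lemma 6, is the method of Chvátal, Rusu and Sritharan [2] and of Bonamy, Defrain, Hatzel and Thiebaut [1]. The latter also apply it twice, as we do. The preorder in Lemma 4 is a signed version of the familiar ordering of neighbourhoods by inclusion, as in Farber [4].

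## 2. The forbidden graphs

We identify a vertex set with the subgraph it induces. Connected sets are nonempty. We write $N(A)$ for the set of vertices outside $A$ with a neighbour in $A$, and $N[A]=A\cup N(A)$. Two sets are *apart* if they are disjoint and no edge joins them.

A vertex $v$ is *complete* to $A$ if it is adjacent to every vertex of $A$ on the side opposite to $v$. It is *positively complete* to $A$ if, in addition, all these edges are positive. A pair $ab$ of vertices on opposite sides is *non-positive* if it is a negative edge or a non-edge. A *chord* of a path or cycle is an edge joining two of its non-consecutive vertices. In particular, a chord of a path may join its ends.

Below, edges with unspecified sign may have either sign. A *tadpole* $T$ consists of

- a path $x_1\dots x_k$ with $k\ge1$;
- three more vertices $y,w,z$ forming a 4-cycle $x_k\,y\,w\,z$, in which $x_ky$ and $x_kz$ are negative;
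- optionally, if $k\ge2$, a negative edge $x_{k-1}w$.

Its *end* is $x=x_1$, and its *body* is the connected set $B=T-x$. We use primes for a second tadpole. Tadpoles in a graph are always induced.

As in [7], a tadpole is a $W_1$ if $k=1$, and a $W_3$ if $k=2$ and the optional edge is present. Call these two kinds *short*. The body of any other tadpole is itself a tadpole, with end $x_2$.

The family $\mathcal F$ consists of the following graphs, named as in [7].

**(a) Cycles.** The chordless cycles of length at least 6, and the 6-cycles with one, two or three chords, all negative. The latter are $D$, $F_5$ and $F_4$, respectively.

**(b) Four small patterns.** Rows and columns represent the two sides. The entries $-$, $*$ and $0$ denote a negative edge, an edge of either sign, and a non-edge.

$$
F_1=\begin{pmatrix}-&-\\-&-\end{pmatrix},\quad
F_2=\begin{pmatrix}-&-&*\\ *&-&-\end{pmatrix},\quad
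F_3=\begin{pmatrix}-&-&*&*\\ *&*&-&-\end{pmatrix},\quad
F_6=\begin{pmatrix}-&*&0&0\\-&*&0&0\\ *&-&*&*\\ *&*&-&-\end{pmatrix}.
$$

**(c) Sums.** Take disjoint tadpoles $T,T'$ and identify their ends.

**(d) Joins.** Take disjoint tadpoles $T,T'$, with their ends on the same side or on opposite sides. Make $x'$ positively complete to $T$, and $x$ positively complete to $T'$. There is one exception: if $T$ is a $W_1$, then $x,x'$ must be on opposite sides and $x'w$ may have either sign. The symmetric exception applies if $T'$ is a $W_1$.

## 3. Reduction to finding one simplicial edge

Let $u,v$ be vertices on opposite sides, adjacent or not. A *witness* for $uv$ is a non-positive pair $ab$ with $a\in N(u)-v$ and $b\in N(v)-u$. Thus an edge is simplicial exactly when it has no witness.

**Lemma 2.** *In a member of $\mathcal F$, every pair $u,v$ on opposite sides has a witness.*

*Proof.* (a) If $u,v$ are consecutive on the cycle, their other neighbours on the cycle form a witness. Otherwise their four neighbours on the cycle contain a witness, because an all-positive 4-cycle would use a positive chord.

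(b) Let $u$ be a row and $v$ a column. The matrices $F_1,F_2,F_3$ have no zeros, and deleting a row and a column always leaves a negative entry. In $F_6$, the entry $(3,2)$ is a witness unless $u$ is row 3 or $v$ is column 2. In these cases a negative entry of row 4 or of column 1, respectively, is a witness.

(c), (d) The bodies $B,B'$ are apart. Every vertex outside $B'$ has a neighbour in $B$, and every vertex outside $B$ has one in $B'$. This gives a witness unless $u,v$ lie in the same body, say $B$.

If $u,v\in B$ are non-adjacent, take two neighbours of each in $T$. These contain a witness, since $T$ has no all-positive 4-cycle. If they are adjacent then, up to exchanging $y$ and $z$, the edge $uv$ is an inner edge of the path $x_1\dots x_k\,y\,w\,z$ or of the path $x_{k-2}\,x_{k-1}\,w\,y$. Neither path has a positive chord, so the vertices just before and after $uv$ form a witness. ∎

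**Proposition 3.** *Every $\mathcal F$-free signed bigraph with an edge has a simplicial edge.*

*Proof of Theorem 1 from Proposition 3.* Suppose that $G$ has an induced subgraph $F\in\mathcal F$. In any deletion order, the first edge of $F$ to be deleted still has a witness in $F$, by Lemma 2. So $G$ is not chordal.

Conversely, let $G$ be $\mathcal F$-free with at least one edge, and let $uv$ be a simplicial edge. An induced subgraph $F\in\mathcal F$ of $G-uv$ would contain both $u$ and $v$. Lemma 2 would then give a witness for $uv$ in $F$, which is also a witness in $G$. Hence $G-uv$ is $\mathcal F$-free, and induction on the number of edges shows that $G$ is chordal. ∎

## 4. Finding tadpoles

From now on, let $G$ be a counterexample to Proposition 3 with the fewest vertices. It is connected. Its minimum degree is at least 2, since a pendant edge is simplicial.

**Fact A.** *No two vertices each have two negative edges into their common neighbourhood.*

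Otherwise the ends of these four edges induce $F_1$, $F_2$ or $F_3$.

**Fact B.** *Every cycle of length at least 6 has a positive chord.*

Take a shortest cycle violating this. Since $G$ contains no graph of type (a), the cycle has length at least 8 and has a chord. This chord splits it into two shorter cycles with no positive chord. One of them has length at least 6, a contradiction.

**Fact C.** *Let $P$ be a path with no positive chord. If $v\notin P$ is adjacent to both ends of $P$, then $v$ is positively complete to the interior of $P$.*

Suppose that $vp$ is non-positive for an interior vertex $p$. Follow $P$ from $p$ in each direction to the next neighbour of $v$. The resulting subpath has length at least 4, and together with $v$ it forms a cycle violating Fact B.

The next lemma is the main step.

**Lemma 4.** *Let $H\ne V(G)$ be a connected set with at least two vertices, and let $S=N(H)$. Suppose that*

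(i) *every vertex of $S$ is complete to $H$, and*

(ii) *every path of length at least 3 with both ends in $S$ and interior in $H$ has a positive chord.*

*Then some short tadpole has its end in $S$ and its body in $H$.*

*Proof.* By (i), any two vertices of $S$ on opposite sides are the ends of a path of length 3 through an edge of $H$. By (ii), they are joined by a positive edge. Using (i) again, we obtain:

> (†) Every non-positive pair in $H\cup S$ that meets $S$ is a negative edge between $S$ and $H$.

By the minimality of $G$, some edge of $H$ has no witness in $H$. It has one in $H\cup S$, so by (†) there is a negative edge $sh$ with $s\in S$ and $h\in H$.

For $p,q\in N(h)\cap H$, write $p\preceq q$ if $p=q$ or $q$ is joined by a positive edge to every vertex of $N(p)-h$. This relation is transitive, so there is either a least element or an incomparable pair.

*Suppose that $p$ is a least element.* The edge $hp$ has a witness $tg$, with $t\in N(h)-p$ and $g\in N(p)-h$. Since $p$ is least, $t\notin H$. So $t\in S$, and (†) shows that $g\in H$ and $tg$ is a negative edge. If $t\ne s$, the path $s\,g\,p\,h\,t$ violates (ii). Hence $t=s$, and $\{s,g,h,p\}$ is a $W_1$ with end $s$.

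*Suppose that $p,q$ are incomparable.* There are $a\in N(p)-h$ and $b\in N(q)-h$ such that $aq$ and $bp$ are non-positive. By (†), $s$ is adjacent to $a$ and $b$. If $a\ne b$, the 6-cycle $s\,a\,p\,h\,q\,b$ violates Fact B. Hence $a=b$, and $ap,aq$ are negative edges. If $a\in S$, then $\{a,p,q,h\}$ is a $W_1$ with end $a$. If $a\in H$, then $\{s,a,p,q,h\}$ is a $W_3$ with end $s$. ∎

Say that a tadpole *points at* a set $A$ if its body is apart from $A$ and its end has a neighbour in $A$. The end then lies outside $A$, since it has a neighbour in the body.

**Lemma 5.** *Suppose that $T$ points at a connected set $A^*$, and let $\emptyset\ne A\subseteq A^*$. Then some tadpole whose body contains that of $T$ points at $A$.*

*Proof.* Let $x=v_0,v_1,\dots,v_m$ be a shortest path in $A^*\cup\{x\}$ from the end $x$ of $T$ to $A$. Then $T\cup\{v_1,\dots,v_{m-1}\}$ is such a tadpole, with end $v_{m-1}$. ∎

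**Lemma 6.** *Let $A$ be a connected set, and let $K$ be a component of $G-N[A]$ containing an edge. Then some tadpole with body in $K$ points at $A$.*

*Proof.* Choose a maximal connected set $A^*\supseteq A$ that is apart from some edge of $K$. Let $H\subseteq K$ be the component of $G-N[A^*]$ containing that edge. Then $S=N(H)\subseteq N(A^*)$. We check the hypotheses of Lemma 4.

(i) Let $s\in S$. Since $A^*\cup\{s\}$ is connected, maximality implies that $s$ is adjacent to an end of every edge of $H$. Every vertex of $H$ lies on such an edge, and $G$ is bipartite. So $s$ is complete to $H$.

(ii) Let $P$ be a path as in (ii), with ends $s,t$. Close it into a cycle using a shortest path in $A^*$ from a neighbour of $s$ to a neighbour of $t$. The cycle has length at least 5, hence at least 6, and all its chords are chords of $P$. By Fact B, one of them is positive.

Lemma 4 now gives a tadpole with body in $H$ that points at $A^*$. Use Lemma 5 to make it point at $A$. The new body is connected, is apart from $A$, and meets $K$, so it lies in $K$. ∎

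We finish by deriving a contradiction in each of two cases.

## 5. Case 1: some two edges are apart

Let $e,e'$ be edges that are apart. By Lemma 6, some tadpole $T$, with body $B$, points at $e'$. Let $K$ be the component of $G-N[B]$ containing $e'$. By Lemma 6 again, some tadpole $T'$ with body $B'\subseteq K$ points at $B$. Since $T$ points at $K$, Lemma 5 lets us lengthen $T$ so that it points at $B'$. We keep the names $T$ and $B$. As $B$ has only grown, *each tadpole now points at the body of the other*.

Since $G$ contains no sum, we have:

> (‡) No tadpole with end $x'$ has its body in $B$.

In particular $x\neq x'$, so $T$ and $T'$ are disjoint.

**Claim.** *The vertex $x'$ is positively complete to $T$, except that $x'w$ may be a negative edge if $T$ is a $W_1$.*

*Proof.* Take a shortest path in $B'\cup\{x\}$ from $N(x')\cap B'$ to $x$, and continue it along $x_1\dots x_k\,z\,w\,y$. The resulting path $P$ has no positive chord. Its first vertex lies outside $T$ and is adjacent to $x'$.

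- If $x'$ is adjacent to $y$ or $z$, say to $y$, then Fact C shows that $x'$ is positively complete to $T-y$. In particular $x'$ is adjacent to $z$. Exchanging $y$ and $z$ shows that $x'y$ is positive too.
- If $x'$ is adjacent to $w$, then Fact C applied to $P-y$ shows that $x'$ is positively complete to $T-w$. If $x'w$ is negative, then $\{x',x_k,y,z,w\}$ is a $W_3$ with end $x'$, so (‡) forces $k=1$.
- Otherwise, let $j$ be largest such that $x'$ is adjacent to $x_j$. Since $x'$ has a neighbour in $B$, this $j$ exists and is at least 2. Then $\{x',x_j,\dots,x_k,y,z,w\}$ is a tadpole violating (‡). ∎

The Claim also holds with $T$ and $T'$ exchanged. Hence $T\cup T'$ is a join, unless $x,x'$ are on the same side and one of the tadpoles, say $T'$, is a $W_1$.

In that situation all edges between $T$ and $T'$ are positive, because the exception in the Claim puts $x,x'$ on opposite sides. Consider $(T\cup T')-w'$.

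- If $T$ is a $W_1$, this is an $F_3$, with rows $x,x'$ and columns $y,z,y',z'$.
- If $T$ is a $W_3$, this is an $F_6$, with rows $y,z,x,x'$ and columns $x_2,w,y',z'$.
- Otherwise it is a join of the tadpole $T-x$, with end $x_2$, and the $W_1$ on $\{x',y',z',x\}$, with end $x'$. Here $x$ plays the role of $w'$, so the edge $x_2x$ may have either sign.

Thus $G$ contains a member of $\mathcal F$, a contradiction.

## 6. Case 2: no two edges are apart

Let $X,Y$ be the sides of $G$. Call $s\in X$ *full* if $N(s)=Y$. As no two edges are apart, the neighbourhoods of the vertices of $Y$ form a chain under inclusion. The smallest of them consists of full vertices, so there are at least two full vertices.

It follows that $G-s$ is connected for every full vertex $s$. Lemma 4 applies with $H=G-s$ and $S=\{s\}$, condition (ii) being vacuous. So *every full vertex is the end of a short tadpole*. By Fact A, at most one full vertex has two or more negative edges. Every other full vertex has exactly one negative edge and is the end of a $W_3$.

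Consider any $W_3$ with a full end $s$, and write $c=x_2$. Thus $s,y,z\in X$ are all adjacent to $c,w\in Y$, and the edges $sw,yc,zc$ are negative. We make two observations about every such tadpole.

**(1)** *If $tg$ is a negative edge and $t\ne s$ is full, then $g\ne w$, and every common neighbour of $g$ and $w$ is full.*

If $g=w$, the edges $ws,wt,cy,cz$ violate Fact A. If a common neighbour $p$ of $g$ and $w$ has a non-neighbour $b\in Y$, then the 6-cycle $s\,g\,p\,w\,t\,b$ violates Fact B.

**(2)** *Neither $y$ nor $z$ is full.*

If one of them is full, then both are, by (1) with $g=c$. One of them, say $y$, then has $yc$ as its only negative edge. So $y$ is the end of a $W_3$ in which $c$ plays the role of $w$. The negative edge $zc$ contradicts (1) for that tadpole.

Now choose the $W_3$ with full end $s$ so that $|N(w)|$ is as small as possible. Let $t\ne s$ be another full vertex. If $tg$ is a negative edge, then (1) and (2) show that $g$ is adjacent to neither $y$ nor $z$. Since the neighbourhoods form a chain, $N(g)\subsetneq N(w)$.

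By our choice, $t$ is therefore not the end of a $W_3$. So it is the end of a $W_1$, and has two negative edges $tg,tg'$. The rows $y,z,s,t$ and columns $c,w,g,g'$ form an $F_6$, a contradiction.

This proves Proposition 3, and hence Theorem 1. ∎
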